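\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\comp}{\mathcal H}
\newcommand{\Push}{\mathcal P}
\newcommand{\OM}{\Omega\mathcal M}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\lcm}{lcm}

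\title[Framed mapping class groups in low genus]{Framed mapping class groups in low genus and the monodromy of holomorphic and meromorphic strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Calderon and Salter proved that in genus at least five, the topological monodromy group of a non-hyperelliptic component of a stratum of holomorphic abelian differentials is the stabilizer of a framing. We remove the restriction on the genus. We also compute the monodromy group of every non-hyperelliptic component of every meromorphic stratum of genus at least three. It is again the stabilizer of the framing, unless there are exactly two poles and both are simple, in which case it is an explicit subgroup of infinite index. Along the way we show that framed mapping class groups are generated by finitely many admissible Dehn twists in genus at least three. This last bound is sharp.
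\end{abstract}
\maketitle

\section{Introduction}

Let $\mu=(m_1,\dots,m_n)$ be a tuple of nonzero integers with sum $2g-2$. The \emph{stratum} $\OM_g(\mu)$ parametrizes pairs $(X,\omega)$, where $X$ is a closed Riemann surface of genus $g$ and $\omega$ is a meromorphic $1$--form whose zeros and poles have orders $\mu$. The stratum is \emph{holomorphic} if every $m_i$ is positive. Transporting $X$, together with the set $Z$ of zeros and poles, around loops in a component $\comp$ of $\OM_g(\mu)$ defines the \emph{topological monodromy representation}
\[
\rho:\pi_1^{\mathrm{orb}}(\comp)\to\Mod_g^n ,
\]
where $\Mod_g^n$ is the mapping class group of $(X,Z)$.

Calderon and Salter \cite{CS23} computed the image of $\rho$ for the non-hyperelliptic components of holomorphic strata with $g\ge5$, and suggested that their answer should persist for $g\ge3$. This paper confirms that suggestion and extends the computation to meromorphic strata.

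\para{The invariants}
The vector field $1/\omega$ is a framing of $X\setminus Z$. By continuity, the image of $\rho$ lies in the stabilizer $\Mod_g^n[\bar\phi]$ of its isotopy class $\bar\phi$.

One family of strata carries a second invariant. Call $\mu$ \emph{exceptional} if its negative entries are exactly $-1,-1$. The two poles are then the ends of half-infinite cylinders, and their residues are opposite. An oriented arc from one pole to the other, perpendicular to the core curves near its ends, therefore starts and finishes in the same direction. Its winding number $\theta(\alpha)$ is an integer, so the monodromy preserves the function $\theta$. Our first theorem says that there are no further constraints.

\begin{maintheorem}\label{main:monodromy}
Let $g\ge3$ and let $\comp$ be a non-hyperelliptic component of $\OM_g(\mu)$.

\noindent(I) If $\mu$ is not exceptional, then
\[
\rho\bigl(\pi_1^{\mathrm{orb}}(\comp)\bigr)=\Mod_g^n[\bar\phi].
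\]
(II) If $\mu$ is exceptional, then the image of $\rho$ is the stabilizer of $\theta$ in $\Mod_g^n[\bar\phi]$. This subgroup has infinite index.
\end{maintheorem}

Holomorphic differentials of genus two are hyperelliptic, so (I) covers \emph{every} non-hyperelliptic component of every holomorphic stratum. For meromorphic strata some hypothesis on the genus is needed (Remark \ref{rem:genusone}). We do not settle the meromorphic strata of genus two.

\para{Applications: marked strata and cylinders}
A \emph{marking} of a differential is an isotopy class of homeomorphism from a fixed surface with $n$ marked points to $(X,Z)$. For holomorphic strata with $g\ge5$, the next two statements are due to Calderon and Salter.

\begin{corollary}\label{cor:components}
Let $g\ge3$ and suppose that $\mu$ is not exceptional. Two marked differentials lying over non-hyperelliptic components of $\OM_g(\mu)$ are joined by a path of marked differentials of type $\mu$ if and only if they induce isotopic framings.
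\end{corollary}

\begin{corollary}\label{cor:cylinders}
Let $(X,\omega)$ lie in a non-hyperelliptic component $\comp$ of a holomorphic stratum. A nonseparating curve on $X\setminus Z$ can be transported along a path in $\comp$ to the core curve of a cylinder if and only if its winding number is zero.
\end{corollary}

\para{Generating the framed mapping class group}
Theorem \ref{main:monodromy} rests on a statement about a compact surface $\Sigma=\Sigma_{g,n}$ with $n\ge1$ boundary components. Let $\phi$ be a framing of $\Sigma$ up to isotopy relative to $\partial\Sigma$, and let $\Mod(\Sigma)[\phi]$ be its stabilizer. A nonseparating curve of winding number zero is called \emph{admissible}, as is the Dehn twist about it.

An \emph{$E_6$ configuration} consists of a chain $c_1,\dots,c_5$ and a curve $c_0$ that meets $c_3$ once and misses the others. Write $S_5$ for its regular neighborhood. Adapting a definition of \cite{CS23}, we call $c_0,\dots,c_\ell$ an \emph{$E_6$--assemblage} on $\Sigma$ if it begins with an $E_6$ configuration, each later curve $c_j$ meets $S_{j-1}$ in a single nonseparating arc, and $S_\ell=\Sigma$. Here $S_j$ is a regular neighborhood of $S_{j-1}\cup c_j$. For example, a configuration whose regular neighborhood is $\Sigma$, and whose intersection pattern is a tree containing $E_6$, can be ordered so as to be an $E_6$--assemblage.

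\begin{maintheorem}\label{main:genset}
Let $\phi$ be any framing of $\Sigma=\Sigma_{g,n}$, where $g\ge3$ and $n\ge1$.

\noindent(I) The group $\Mod(\Sigma)[\phi]$ is generated by finitely many admissible twists.

\noindent(II) If $c_0,\dots,c_\ell$ is an $E_6$--assemblage of admissible curves, then
\[
\Mod(\Sigma)[\phi]=\pair{T_{c_0},\dots,T_{c_\ell}}.
\]
\end{maintheorem}

Part (I) fails in genus two (Remark \ref{rem:sharp}). By part (II), the Artin groups of types $E_6$, $E_7$ and $E_8$ surject onto the framed mapping class groups of the corresponding surfaces $\Sigma_{3,1}$, $\Sigma_{3,2}$ and $\Sigma_{4,1}$.

\para{Context}
The closest earlier work is \cite{CS23}, where Theorem \ref{main:genset} is proved for $g\ge5$ and for assemblages that begin with a tree of curves spanning a surface of genus at least five. The survey \cite{CY} also records the monodromy theorem in the range $g\ge5$. In low genus, Hamenst\"adt \cite{Ham} proved that an $E_6$ configuration on the \emph{closed} surface of genus three generates the stabilizer of an odd $4$--spin structure, a subgroup of finite index. Banerjee and Salter \cite{BS} developed results on framed surfaces of genus as low as three for use in an induction. The kernel of $\rho$, about which we say nothing, is studied in \cite{Gia,Sal25}.

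Several ideas below are borrowed. Framed push subgroups, and the strategy of generating all admissible twists from one of them, are due to Salter \cite{Sal19}; see also \cite[\S3]{CS23}. Hamenst\"adt \cite{Ham} studies $r$--spin mapping class groups through a graph of curves of spin value $\pm1$, with edges for disjointness. We use a graph with the analogous vertices and different edges. The height function in our connectivity argument is in the spirit of Bestvina and Brady \cite{BB}. Calderon and Russell \cite{CR} prove that the admissible curve graph is connected, and relate framed mapping class groups to the boundary of strata. Our proofs do not use the main theorems of any of these papers.

\subsection{Structure of the paper}
Sections \ref{sec:framings}--\ref{sec:assemblage} concern framed surfaces and prove Theorem \ref{main:genset}. Sections \ref{sec:absolute} and \ref{sec:monodromy} prove Theorem \ref{main:monodromy}, and Section \ref{sec:corollaries} proves the corollaries.

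\para{Outline of Theorem \ref{main:genset}}
Cutting along an admissible curve creates two boundary components of winding number zero. Sliding a curve over either one changes its winding number by $\pm1$. This lets us correct winding numbers without the spare genus used in \cite{CS23}. In Section \ref{sec:fingen} we deduce that one push subgroup and one admissible twist generate all admissible twists. In Section \ref{sec:separating} we show that these generate the whole framed mapping class group. The delicate point in genus three is to obtain the separating twists of genus one, and for this we use a relation on a sphere with five holes.

\para{Outline of Theorem \ref{main:monodromy}}
We construct one degenerate differential in the boundary of each non-hyperelliptic component. Moving its nodes realizes a push subgroup in the monodromy group, and a family of elliptic curves supplies the admissible twist. This treats holomorphic and meromorphic strata together.

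\section{Framings and framed mapping class groups}\label{sec:framings}

\subsection{Winding numbers}
Let $\Sigma=\Sigma_{g,n}$ have boundary components $\Delta_1,\dots,\Delta_n$. The boundary of a surface is always oriented with the surface on its left. A \emph{curve} is a simple closed curve, and two curves are \emph{dual} if they meet transversely in one point. A family of disjoint curves is \emph{nonseparating} if its complement is connected. A \emph{torus} in $\Sigma$ is a subsurface homeomorphic to $\Sigma_{1,1}$. Our reference for mapping class groups is \cite{FM}.

A framing $\phi$ is a nowhere vanishing vector field, up to homotopy relative to $\partial\Sigma$. It assigns a winding number $\phi(x)\in\Z$ to each oriented curve. We use two standard identities (see \cite{HJ} and \cite[\S2]{CS23}): \emph{twist--linearity},
\[
\phi(T_c(x))=\phi(x)+\pair{x,c}\phi(c),
\]
and \emph{homological coherence}, which says that the winding numbers of the boundary components of a subsurface $S$ add up to $\chi(S)$.

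The \emph{order} of a boundary component $c$ of $S$ is $-1-\phi(c)$. Thus deleting a small disk about a zero or pole of order $m$ leaves a boundary component of order $m$. By coherence, the orders of the boundary components of a connected subsurface of genus $h$ add up to $2h-2$. In particular, a curve in a planar subsurface that encloses boundary components of total order $m$ has winding number $\pm(m+1)$.

Framings that agree on $\partial\Sigma$ form a torsor over $H^1(\Sigma,\partial\Sigma;\Z)\cong H_1(\Sigma;\Z)$. So each $f\in\Mod(\Sigma)$ determines a class $\lambda(f)\in H_1(\Sigma;\Z)$ with
\[
\phi(f(x))-\phi(x)=\pair{x,\lambda(f)}
\]
for every oriented curve or properly embedded arc $x$. For an arc, the difference is well defined because $f$ may be taken to be the identity near $\partial\Sigma$. We have
\begin{equation}\label{eq:lambda}
\Mod(\Sigma)[\phi]=\lambda^{-1}(0),\qquad \lambda(T_c)=\phi(c)[c],\qquad \lambda(fh)=h_*^{-1}\lambda(f)+\lambda(h).
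\end{equation}
Finally, by \cite{Joh} there is a quadratic form $q$ on $H_1(\Sigma;\Z/2)$ satisfying $q(u+v)=q(u)+q(v)+\pair{u,v}$, with $q([x])=\phi(x)+1$ for every curve $x$.

The \emph{admissible subgroup} $\T_\phi\le\Mod(\Sigma)[\phi]$ is generated by all admissible twists. A \emph{unit curve} is a nonseparating curve of winding number $\pm1$.

\subsection{Sliding}
Let $x$ be an oriented curve, $c$ a disjoint curve or boundary component with $\phi(c)=0$, and $\epsilon$ an arc joining them. Let $x_\epsilon$ be the third boundary component of the pair of pants spanned by $x\cup\epsilon\cup c$, oriented parallel to $x$. We say that $x_\epsilon$ is obtained by \emph{sliding} $x$ over $c$. By coherence,
\begin{equation}\label{eq:slide}
\phi(x_\epsilon)=\phi(x)\pm1,
\end{equation}
with sign $+$ if $\epsilon$ meets the left side of $x$ and $-$ otherwise. If $c$ is a boundary component of a subsurface $S$ and $x$ is nonseparating in $S$, then so is $x_\epsilon$. In that case one can slide repeatedly, with either sign.

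\begin{lemma}\label{lem:exist}
\leavevmode
\begin{enumerate}
\item On the nonseparating curves of a torus $W$, the function $\phi$ is given by a linear form on $H_1(W;\Z)$. In particular $W$ contains an admissible curve.
\item A connected subsurface $S$ of positive genus with a boundary component of winding number zero contains a unit curve that is nonseparating in $S$.
\item A connected subsurface of genus at least two contains a nonseparating pair consisting of an admissible curve and a unit curve.
\item If $g\ge2$, every unit curve is dual to an admissible curve, and every admissible curve is dual to a unit curve.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take the linear form that agrees with $\phi$ on two dual curves in $W$. The twists about these curves act transitively on oriented nonseparating curves in $W$, so twist--linearity gives the claim (compare \cite[Corollary 4.3]{Sal19}). Part (2) follows by sliding. For (3), cut along a curve given by (1) and apply (2). For (4), twisting a curve dual to a unit curve $b$ about $b$ produces dual curves of every winding number. Given an admissible curve $a$, use (2) to find a unit curve $b$ with $\{a,b\}$ nonseparating, and apply this to a curve dual to both.
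\end{proof}

We also need two facts that do not involve the framing.

\begin{lemma}\label{lem:unframed}
Let $S$ be a compact connected surface.
\begin{enumerate}
\item If $S$ has genus at least two, any two nonseparating curves are joined by a sequence of curves in which consecutive terms are dual.
\item Fix two boundary components of $S$. Any two embedded arcs joining them, considered up to isotopy with free endpoints, are joined by a sequence of such arcs in which consecutive terms are disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is \cite[Lemma 4.5]{FM}. For (2), given arcs $\alpha$ and $\beta$, follow $\beta$ until it first meets $\alpha$ and then continue along $\alpha$. The new arc can be made disjoint from $\alpha$, and it meets $\beta$ fewer times than $\alpha$ does.
\end{proof}

\subsection{Framed push subgroups}
Let $b$ be a unit curve. Cutting along $b$ creates a boundary component $b^+$ of order $0$ and a boundary component $b^-$ of order $-2$. Let $\Sigma_b$ be the result of capping $b^+$ with a disk. The framing extends over this disk, and we base $\pi_1(\Sigma_b)$ at its center.

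The kernel of $\Mod(\Sigma\setminus b)\to\Mod(\Sigma_b)$ is the disk--pushing group, a central extension of $\pi_1(\Sigma_b)$ by $\pair{T_{b^+}}$ \cite[\S4.2.5]{FM}. Let $\mathcal D(b)$ be its image in $\Mod(\Sigma)$. A simple loop $\gamma$ lifts to $T_{\gamma_L}T_{\gamma_R}^{-1}$, where $\gamma_L$ and $\gamma_R$ are parallel to $\gamma$ and bound a pair of pants with $b^+$. We have $\phi(\gamma_L)=\phi(\gamma_R)$ and $[\gamma_L]-[\gamma_R]=\pm[b]$. By \eqref{eq:lambda}, $\lambda$ therefore restricts to a homomorphism $\mathcal D(b)\to\Z\cdot[b]$, and it takes $T_b$ to a generator.

Hence every $\gamma\in\pi_1(\Sigma_b)$ has exactly one lift $\Push_b(\gamma)$ that preserves $\phi$. These lifts form the \emph{framed push subgroup}
\[
\Pi(b)=\Push_b(\pi_1(\Sigma_b))=\mathcal D(b)\cap\Mod(\Sigma)[\phi].
\]
If $f$ fixes $b$ and preserves the winding numbers of all curves, then
\begin{equation}\label{eq:natural}
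f\,\Push_b(\gamma)f^{-1}=\Push_b(f_*\gamma).
\end{equation}
Indeed, the left side is a lift of $f_*\gamma$ that preserves the winding number of a curve dual to $b$. For a subgroup $\Gamma\le\Mod(\Sigma)$, we write $\pi_b(\Gamma)$ for the subgroup $\Push_b^{-1}(\Gamma)$ of $\pi_1(\Sigma_b)$.

\begin{lemma}\label{lem:transitive}
The group $\Pi(b)$ acts transitively on the admissible curves dual to $b$.
\end{lemma}

\begin{proof}
Let $a$ and $a'$ be two such curves, isotoped and oriented so as to cross $b$ at the same point in the same direction. In $\Sigma_b$ they become embedded arcs from a point of $b^-$ to the capping disk. Either arc can be shrunk by dragging the disk along it. So an isotopy of $\Sigma_b$, fixed on the boundary, carries the first arc to the second and returns the disk to itself pointwise. This gives $f\in\mathcal D(b)$ with $f(a)=a'$. Now $\lambda(f)$ is a multiple of $[b]$ and $\pair{a,\lambda(f)}=\phi(a')-\phi(a)=0$, so $\lambda(f)=0$.
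\end{proof}

\begin{lemma}\label{lem:pushinT}
If $g\ge3$, then $\Pi(b)$ lies in a subgroup generated by finitely many admissible twists.
\end{lemma}

\begin{proof}
Finitely many simple nonseparating loops $\gamma$ generate $\pi_1(\Sigma_b)$. We show that $\Push_b(\gamma)\in\T_\phi$ for every such loop, by induction on $|\phi(\gamma)|$. If $\phi(\gamma)=0$, then $\Push_b(\gamma)=T_{\gamma_L}T_{\gamma_R}^{-1}$ and both curves are admissible.

Otherwise, $\Sigma_b\setminus\gamma$ has genus $g-2\ge1$, so it contains a nonseparating curve $c$ with $\phi(c)=0$. Join the basepoint to $c$ by an arc $\epsilon$, leaving $\gamma$ on the side for which $|\phi(\gamma_\epsilon)|=|\phi(\gamma)|-1$. As a based loop, $\gamma_\epsilon$ is the product of $\gamma$ and $\epsilon c^{\pm1}\epsilon^{-1}$. The inductive hypothesis applies to both $\gamma_\epsilon$ and $\epsilon c^{\pm1}\epsilon^{-1}$.
\end{proof}

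The following is a variant of the inductive lemma for push subgroups in \cite[\S3]{CS23}.

\begin{lemma}\label{lem:growth}
Let $\Gamma\le\Mod(\Sigma)[\phi]$, and let $V\subset\Sigma_b$ be a connected subsurface containing the capping disk, with $\pi_1(V)\le\pi_b(\Gamma)$. Let $x$ be a curve disjoint from $b$ that meets $V$ in a single nonseparating arc. If $T_x\in\Gamma$, then $\pi_1(V\cup x)\le\pi_b(\Gamma)$.
\end{lemma}

\begin{proof}
Choose a loop $\gamma$ in $V$ that crosses $x$ once. By \eqref{eq:natural}, $T_x(\gamma)$ lies in $\pi_b(\Gamma)$. It traverses $x\setminus V$ exactly once, so together with $\pi_1(V)$ it generates $\pi_1(V\cup x)$.
\end{proof}

\section{Finite generation of the admissible subgroup}\label{sec:fingen}

The goal of this section is the following statement.

\begin{proposition}\label{prop:fingen}
Let $g\ge3$, let $b$ be a unit curve, and let $a$ be an admissible curve dual to $b$. Then $\T_\phi=\pair{\Pi(b),T_a}$. Moreover, $\T_\phi$ acts transitively on the set of such pairs $(a,b)$.
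\end{proposition}

Let $\U$ be the graph whose vertices are the isotopy classes of unoriented unit curves, with an edge between dual curves. The main step is to prove that $\U$ is connected.

\subsection{The complement of an admissible curve}

\begin{lemma}\label{lem:complement}
Let $g\ge3$ and let $a$ be admissible. The unit curves that are nonseparating in $S=\Sigma\setminus a$ all lie in one component $K(a)$ of $\U$.
\end{lemma}

\begin{proof}
Let $p$ and $p'$ be the boundary components of $S$ coming from $a$. Define the \emph{height} of an oriented nonseparating curve $x\subset S$ to be $|\phi(x)-1|$. An arc $\epsilon$ from $p$ or $p'$ to $x$ is \emph{descending} if $x_\epsilon$ has smaller height than $x$. By \eqref{eq:slide}, when the height is positive, the descending arcs are exactly those that meet one particular side of $x$.

We assign a component $\kappa(x)$ of $\U$ to each such $x$, by induction on height. If the height is zero, $\kappa(x)$ is the component containing $x$. Otherwise we set $\kappa(x)=\kappa(x_\epsilon)$ for a descending arc $\epsilon$. The first two steps show that the choice of $\epsilon$ does not matter.

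\para{Step 1: disjoint arcs from $p$ and from $p'$}
Let $\epsilon$ and $\epsilon'$ be disjoint descending arcs from $p$ and $p'$ respectively, and let $x''$ be the result of sliding $x$ along both. If $x$ has height at least two, then $\kappa(x_\epsilon)=\kappa(x'')=\kappa(x_{\epsilon'})$ by induction.

Suppose that $x$ has height one. Then $x_\epsilon$ and $x_{\epsilon'}$ are unit curves, and $\{\phi(x),\phi(x'')\}=\{0,2\}$. The region $A$ between $x$ and $x''$ is an annulus with two holes $p$ and $p'$. Identify it with $S^1\times[0,1]$ minus two disks lying over disjoint intervals of $S^1$, in such a way that $x_\epsilon$ and $x_{\epsilon'}$ are graphs over $S^1$. Take two vertical segments, one just to each side of $p$. Since $S\setminus A$ is connected, we may close them up by parallel arcs outside $A$.

This gives curves $y$ and $y'$, each dual to all four of $x,x'',x_\epsilon,x_{\epsilon'}$. They differ by a slide over $p$, so one of them has odd winding number. Twist that curve about whichever of $x,x''$ has winding number $2$, until its winding number is $1$. This twist fixes $x_\epsilon$ and $x_{\epsilon'}$, so the result is a unit curve dual to both. Hence $\kappa(x_\epsilon)=\kappa(x_{\epsilon'})$.

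\para{Step 2: arbitrary arcs}
Let $\epsilon_1,\epsilon_2$ be disjoint descending arcs from $p$. Every component of $S\setminus(x\cup\epsilon_1\cup\epsilon_2)$ is adjacent to the descending side of $x$. So there is a descending arc from $p'$ disjoint from both, and Step 1 gives $\kappa(x_{\epsilon_1})=\kappa(x_{\epsilon_2})$. By Lemma \ref{lem:unframed}(2) applied to $S\setminus x$, all descending arcs from $p$ give the same component. Each descending arc from $p'$ is disjoint from one of these. Thus $\kappa(x)$ is well defined.

\para{Step 3: $\kappa$ is constant}
Let $x,y\subset S$ be dual curves, oriented arbitrarily. The complement of $x\cup y$ is connected and adjacent to both sides of both curves. We may therefore slide $x$ to height zero along arcs that miss $y$, and then slide $y$ to height zero along arcs that miss the new $x$. The curves remain dual throughout, so $\kappa(x)=\kappa(y)$. Since $S$ has genus at least two, Lemma \ref{lem:unframed}(1) shows that $\kappa$ is constant.
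\end{proof}

\subsection{Connectedness}

\begin{lemma}\label{lem:connected}
If $g\ge3$, then $\U$ is connected.
\end{lemma}

\begin{proof}
Every unit curve forms a nonseparating pair with some admissible curve, by Lemma \ref{lem:exist}(1). So it suffices to show that $K(a)$ is independent of $a$.

If $\{a,a'\}$ is a nonseparating pair of admissible curves, its complement has positive genus and contains a nonseparating unit curve by Lemma \ref{lem:exist}(2). Hence $K(a)=K(a')$. Every torus $W$ contains an admissible curve $a$ and is disjoint from some other torus. It follows that $K(W):=K(a)$ is well defined, and that $K(W)=K(W')$ when $W$ and $W'$ are disjoint.

Suppose that $W$ and $W'$ contain a common nonseparating curve $x$. They are neighborhoods of $x\cup\alpha$ and $x\cup\alpha'$, for arcs $\alpha,\alpha'$ joining the two sides of $x$. If these arcs are disjoint, then $W$ and $W'$ lie in a subsurface homeomorphic to $\Sigma_{1,2}$. Since $g\ge3$, its complement contains a torus, so $K(W)=K(W')$. By Lemma \ref{lem:unframed}(2), the same holds for arbitrary $\alpha$ and $\alpha'$. Lemma \ref{lem:unframed}(1) now shows that $K(W)$ is independent of $W$.
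\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fingen}]
Let $\Gamma(b)$ be generated by $\Pi(b)$ and the twists about all admissible curves dual to $b$. Then $\Gamma(b)=\pair{\Pi(b),T_a}$ by Lemma \ref{lem:transitive}, and $\Gamma(b)\le\T_\phi$ by Lemma \ref{lem:pushinT}.

Let $b'$ be a unit curve dual to $b$. By Lemma \ref{lem:exist}(1), one of the two curves of class $[b]\pm[b']$ in the torus spanned by $b$ and $b'$ is admissible; call it $a'$. It is dual to $b$, and $b'=T_{a'}^{\pm1}(b)$. Thus $\Gamma(b')$ is the conjugate of $\Gamma(b)$ by an element of $\Gamma(b)$, so the two groups are equal.

By Lemma \ref{lem:connected}, $\Gamma(b)$ is independent of $b$ and acts transitively on unit curves. By Lemma \ref{lem:exist}(4) it contains every admissible twist. Transitivity on pairs follows from Lemma \ref{lem:transitive}.
\end{proof}

\section{Separating twists and the whole stabilizer}\label{sec:separating}

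We now prove that $\T_\phi=\Mod(\Sigma)[\phi]$. Together with Proposition \ref{prop:fingen}, this gives the criterion on which the rest of the paper is based.

\begin{theorem}\label{thm:criterion}
Let $g\ge3$, let $b$ be a unit curve, and let $a$ be an admissible curve dual to $b$. Then
\[
\Mod(\Sigma)[\phi]=\T_\phi=\pair{\Pi(b),T_a}.
\]
\end{theorem}

\subsection{Separating twists of genus one}

\begin{proposition}\label{prop:septwist}
If $g\ge3$ and $c$ bounds a torus $W$, then $T_c\in\T_\phi$.
\end{proposition}

\begin{proof}
Choose an admissible curve $a\subset W$ and a dual curve $e\subset W$. We argue by induction on $|\phi(e)|$. If $\phi(e)=0$, then $T_c=(T_aT_e)^6\in\T_\phi$. If $|\phi(e)|=1$, then $e$ is a unit curve and $e^+,e^-,c$ bound a pair of pants. So $T_cT_e^{-1}\in\mathcal D(e)$, and $T_c$ lies in $\mathcal D(e)\cap\Mod(\Sigma)[\phi]=\Pi(e)\le\T_\phi$.

Suppose that $|\phi(e)|\ge2$. By Lemma \ref{lem:exist}(3), $\Sigma\setminus W$ contains a nonseparating pair $\{w,z\}$ with $w$ admissible and $z$ a unit curve. An arc from $w$ to the side $z^-$ spans a pair of pants $Y$. In $Y$ the curves $w$ and $z$ have orders $-1$ and $-2$, so the third boundary component $x$ has order $1$. It is nonseparating, since $[x]=\pm[w]\pm[z]$. Join $c$ to the other side of $w$ by an arc outside $W\cup Y$.

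The union of $W\setminus a$, the pants $Y$, and a neighborhood of this arc is a sphere $P$ with five holes. Draw $P$ as a disk with four holes at the vertices $1,2,3,4$ of a convex quadrilateral, in cyclic order. For $I\subset\{1,2,3,4\}$, let $c_I$ be the convex curve enclosing the holes in $I$, and let $T_I$ be the twist about it. We arrange that holes $1,2$ are the two sides of $a$, that holes $3,4$ are $x,z$, and that $c=c_{12}$ and $w=c_{34}$. The orders of the four holes are
\[
-1,\quad -1,\quad 1,\quad -2.
\]
Hence $\phi(c_{34})=\phi(c_{123})=0$ and $\phi(c_{14})=\pm2$.

The curves $c_{34}$ and $c_{123}$ are homologous to $\pm w$ and $\pm x$, so they are admissible. So are their images under $\Mod(P)$, which enclose the same holes. Let $J$ be the normal closure of $T_{34}$ and $T_{123}$ in $\Mod(P)$. Then $J$ maps into $\T_\phi$.

We compute modulo $J$. By the lantern relation on the holes $1,3,4$, the product of $T_{13},T_{14},T_{34}$ in a suitable order commutes with each factor. As $T_{34}\in J$, the twists $T_{13}$ and $T_{14}$ commute modulo $J$. As $T_{123}\in J$, the lantern relation on the holes $1,2,3$ expresses $T_{12}$ in terms of $T_{13}$, $T_{23}$ and central elements. Finally, $c_{23}$ is disjoint from $c_{14}$. Therefore
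\[
[T_{14},T_{12}]\in J .
\]

So for either sign, $T_c$ lies in $\T_\phi$ if and only if the twist about $T_{14}^{\pm1}(c)$ does. That curve bounds a torus containing $a$ and the dual curve $T_{14}^{\pm1}(e)$. Since $[c_{14}]=\pm[a]\pm[z]$, we have $\pair{e,c_{14}}=\pm1$. For one choice of sign, the winding number of the new dual curve therefore has absolute value $|\phi(e)|-2$. This completes the induction.
\end{proof}

\subsection{The stabilizer of an admissible curve}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Let $f\in\Mod(\Sigma)[\phi]$. By Proposition \ref{prop:fingen}, it suffices to show that $f\in\T_\phi$ when $f$ fixes $a$ and $b$. Such an $f$ preserves the orientation of $b$, because $\phi(b)\ne0$, and hence also that of $a$.

Cut along $a$ and collapse the two new boundary components to marked points $p,p'$. This gives a surface $F$ of genus $g-1\ge2$ with $n$ boundary components. The stabilizer of the oriented curve $a$, modulo $\pair{T_a}$, is the pure mapping class group $M$ of $(F,p,p')$. Let $G'$ and $\T'$ be the images in $M$ of the intersections of this stabilizer with $\Mod(\Sigma)[\phi]$ and $\T_\phi$. Since $T_a\in\T_\phi$, it suffices to prove that $G'=\T'$.

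\para{Step 1: reduction to point pushes}
Since $F$ has genus at least two, $\Mod(F,p)$ is generated by twists about nonseparating curves \cite[Corollary 4.16]{FM}. By sliding over $p'$, each such curve has an admissible representative in $F\setminus\{p,p'\}$. So forgetting $p'$ maps $\T'$ onto $\Mod(F,p)$. In the same way, forgetting $p$ maps $\T'$ onto $\Mod(F,p')$. The kernel of $M\to\Mod(F,p')$ is the point--pushing group $\pi=\pi_1(F\setminus p',p)$. It therefore suffices to show that $G'\cap\pi\le\T'$.

For $v\in\pi$ and any curve or properly embedded arc $x$ in $F$ that misses $p$ and $p'$,
\begin{equation}\label{eq:pointpush}
\phi(v(x))=\phi(x)\pm\pair{x,v},
\end{equation}
where the pairing is taken in $F$ and the sign depends only on conventions. For a simple loop $v$ this follows from twist--linearity and \eqref{eq:slide}. The general case follows because $\pi$ acts trivially on $H_1(F,\partial F)$.

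Let $\bar\pi=\pi_1(F,p)$. The kernel of $\pi\to\bar\pi$ is generated by twists about curves bounding a disk that contains $p$ and $p'$. In $\Sigma$ these curves bound tori, so the kernel lies in $\T'$ by Proposition \ref{prop:septwist}. Let $L\le\bar\pi$ be the image of $\T'\cap\pi$. It is invariant under $\T'$, hence under $\Mod(F,p)$, and so it is normal in $\bar\pi$.

\para{Step 2: commutators in $\bar\pi/L$}
Let $x\subset F\setminus p$ be a nonseparating curve, and let $v\in\bar\pi$ satisfy $\pair{x,v}=0$. Choose an admissible representative $\tilde x$ of $x$ and a lift $\tilde v\in\pi$. By \eqref{eq:pointpush}, $\tilde v(\tilde x)$ is admissible. Hence
\[
T_{\tilde x}\,\tilde v\,T_{\tilde x}^{-1}\,\tilde v^{-1}=T_{\tilde x}T_{\tilde v(\tilde x)}^{-1}\in\T'\cap\pi,
\]
that is, $T_x(v)\equiv v$ modulo $L$. Conjugation by a simple loop $u$ is induced by $(T_{u_L}T_{u_R}^{-1})^{\pm1}$. We conclude that
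\begin{equation}\label{eq:commute}
[u,v]\in L\quad\text{whenever $u$ is simple and nonseparating and }\pair{u,v}=0 .
\end{equation}

Let $V\cong\Z^{2g-2}$ be the quotient of $H_1(F;\Z)$ by the radical of its intersection form. Simple nonseparating loops generate $\bar\pi$. So by \eqref{eq:commute}, the kernel of $\bar\pi\to V$ has central image in $\bar\pi/L$. The commutator therefore induces an alternating bilinear map $\beta$ from $V\times V$ to the center of $\bar\pi/L$.

Take a geometric symplectic basis $x_i,y_i$ of $V$. By \eqref{eq:commute}, $\beta$ is trivial on all pairs of basis elements other than the pairs $\{x_i,y_i\}$. It is also trivial on $(x_1+x_i,\,y_1-y_i)$ for $i>1$, which gives $\beta(x_i,y_i)=\beta(x_1,y_1)$. Hence the commutator subgroup of $\bar\pi/L$ is generated by one simple loop $\zeta$ bounding a torus.

\para{Step 3: conclusion}
Let $v\in G'\cap\pi$. By \eqref{eq:pointpush}, $v$ pairs trivially with $H_1(F,\partial F)$, so it is null-homologous in $F$. Lift $\zeta$ to a simple loop $\tilde\zeta\in\pi$ bounding a torus that misses $p'$. By Steps 1 and 2, $v\in\tilde\zeta^k\T'$ for some $k$, and so $\tilde\zeta^k\in G'$.

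In $\Sigma$ the push along $\tilde\zeta$ is $(T_cT_{c'}^{-1})^{\pm1}$, where $c$ bounds a torus and $c'\cup a$ bounds a subsurface homeomorphic to $\Sigma_{1,2}$. Thus $[c]=0$, $[c']=\pm[a]$ and $\phi(c')=\pm2$. By \eqref{eq:lambda}, $\lambda(\tilde\zeta^k)=\pm2k[a]$. Therefore $k=0$ and $v\in\T'$.
\end{proof}

Theorem \ref{main:genset}(I) follows from Theorem \ref{thm:criterion} and Lemma \ref{lem:pushinT}.

\begin{remark}\label{rem:sharp}
Frame $\Sigma_{2,1}$ so that all nonseparating curves in two disjoint tori $W_1,W_2$ are admissible. The classes with $q=1$ are exactly the nonzero elements of the two planes $H_1(W_i;\Z/2)$. Every admissible twist therefore preserves each plane. A mapping class that exchanges $W_1$ and $W_2$ preserves $\phi$, so $\T_\phi\ne\Mod(\Sigma_{2,1})[\phi]$.
\end{remark}

\section{Generation by assemblages}\label{sec:assemblage}

Theorem \ref{main:genset}(II) follows by induction from the next two lemmas. The idea of the first, which is to use both $D_5$ subdiagrams of $E_6$, comes from \cite[\S3]{CS23}.

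\begin{lemma}\label{lem:E6}
Let $\Sigma=\Sigma_{3,1}$ be a regular neighborhood of an $E_6$ configuration of admissible curves. Then $\Gamma=\pair{T_{c_0},\dots,T_{c_5}}$ equals $\Mod(\Sigma)[\phi]$.
\end{lemma}

\begin{proof}
A regular neighborhood $U$ of $c_0\cup c_2\cup c_3\cup c_4$ has genus one and three boundary components. The curves $c_0,c_2,c_4$ cut it into three pairs of pants. Name the boundary components $b,b',b''$ so that these pants are
\[
(c_0,c_4,b),\qquad(c_0,c_2,b'),\qquad(c_2,c_4,b'').
\]
All three have order $0$ in $U$, and $b$ is a unit curve dual to $c_5$. By Theorem \ref{thm:criterion}, it suffices to show that $\pi_b(\Gamma)=\pi_1(\Sigma_b)$.

Let $\bar U\subset\Sigma_b$ be $U$ with $b$ capped. The first pair of pants becomes an annulus in $\bar U$, and the push along its core is $(T_{c_0}T_{c_4}^{-1})^{\pm1}\in\Gamma$. Applying Lemma \ref{lem:growth} to $c_3,c_2,c_1$ in turn gives $\pi_1(\bar U\cup c_1)\le\pi_b(\Gamma)$.

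By symmetry, $\Gamma$ contains all framed pushes of $b'$ within a regular neighborhood of $U\cup c_5$. This neighborhood is bounded by $b'$ and one other curve $d$. Let $e$ be the boundary of a neighborhood of the chain $c_0,c_3,c_4,c_5$. Then $b',d,e$ bound a pair of pants, so $T_dT_e^{-1}T_{b'}^k\in\Gamma$ for some $k$. The chain relation gives $T_e\in\Gamma$. Hence $T_dT_{b'}^k$ lies in $\Gamma$, and it fixes $b$.

The complement $P$ of $U$ is an annulus between $b'$ and $b''$ with two holes, $b^-$ and $\partial\Sigma$. The arc $\alpha=c_1\cap P$ joins $b'$ to $b''$. The curve $d$ encloses $b^-$ and $b''$, and it meets $\alpha$ once. So, up to moving its endpoints, $T_d(\alpha)$ is obtained by sliding $\alpha$ over $b^-$. The arcs $\alpha$ and $T_d(\alpha)$ thus separate the two holes, and $\Sigma_b$ deformation retracts onto $\bar U\cup\alpha\cup T_d(\alpha)$.

The group $\pi_b(\Gamma)$ contains $\pi_1(\bar U)$ and a loop that crosses $P$ once, along $\alpha$. By \eqref{eq:natural} it also contains a loop that crosses $P$ once, along $T_d(\alpha)$. These generate $\pi_1(\Sigma_b)$.
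\end{proof}

\begin{lemma}[Stabilization]\label{lem:stab}
Let $S\subset\Sigma$ be a connected subsurface of genus at least three. Let $x$ be an admissible curve meeting $S$ in a single nonseparating arc, and suppose that $\Sigma$ is a regular neighborhood of $S\cup x$. Then $\Gamma=\pair{\Mod(S)[\phi],T_x}$ equals $\Mod(\Sigma)[\phi]$.
\end{lemma}

\begin{proof}
The surface $S\setminus x$ is connected and has genus at least two, so it contains a nonseparating unit curve $b$. We have $\pi_1(S_b)\le\pi_b(\Gamma)$, and $x$ meets $S_b$ in a nonseparating arc. Lemma \ref{lem:growth} gives $\Pi(b)\le\Gamma$. Since $S$ contains an admissible curve dual to $b$, Theorem \ref{thm:criterion} applies.
\end{proof}

\section{Absolute framed mapping class groups}\label{sec:absolute}

Suppose that $\Delta_i$ has order $m_i$. Collapsing the boundary components to marked points gives a surjection from $\Mod(\Sigma)$ to the pure mapping class group $\PMod_g^n$, with kernel generated by the $T_{\Delta_i}$. It takes $\phi$ to a framing $\bar\phi$ of the punctured surface, whose isotopy class is determined by the winding numbers of curves.

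Let $R\le H_1(\Sigma;\Z)$ be the span of the classes $[\Delta_i]$, whose only relation is $\sum[\Delta_i]=0$. Since $R$ is the radical of the intersection form, the preimage of $\PMod_g^n[\bar\phi]$ is
\[
\widetilde G=\lambda^{-1}(R).
\]
By \eqref{eq:lambda}, $\lambda:\widetilde G\to R$ is a homomorphism with kernel $\Mod(\Sigma)[\phi]$. It depends only on $\bar\phi$, because changing $\phi$ near the boundary changes the winding numbers of an arc and of its image equally. Put
\[
R_0=\Bigl\{\,\sum r_i[\Delta_i]\ :\ \sum m_ir_i\text{ is even}\Bigr\},
\]
which is well defined because $\sum m_i$ is even. The next lemma is a form of the parity constraint on prong rotations in \cite[\S6]{CS23}.

\begin{lemma}\label{lem:parity}
We have $\lambda(\widetilde G)\le R_0$.
\end{lemma}

\begin{proof}
For $h\in\Mod(\Sigma)$ we have $q(h_*u)=q(u)+\pair{u,\lambda(h)}$. Together with \eqref{eq:lambda}, this shows that $q\circ\lambda:\Mod(\Sigma)\to\Z/2$ is a homomorphism. Its value on $T_c$ is $\phi(c)(\phi(c)+1)=0$, so it vanishes identically. On $R$ the form $q$ is linear, and $q([\Delta_i])\equiv m_i$.
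\end{proof}

\section{Monodromy of strata}\label{sec:monodromy}

\subsection{Components of strata}
A stratum is nonempty unless it has exactly one pole and that pole is simple. Say that $\mu$ has \emph{even type} if all its entries are even, or if it is exceptional and its positive entries are even. In the first case the \emph{parity} of a differential is the Arf invariant of $q$ on $H_1(X;\Z/2)$. In the second, it is the parity of the differential of genus $g+1$ obtained by truncating the two infinite cylinders and gluing them together. A component is \emph{hyperelliptic} if each of its members is anti-invariant under a hyperelliptic involution.

\begin{theorem}[Kontsevich--Zorich \cite{KZ}, Boissy {\cite[Theorem 1.2]{Boi}}]\label{thm:components}
Let $g\ge3$ and suppose that $\OM_g(\mu)$ is nonempty. If $\mu$ has even type and is not $(4)$ or $(2,2)$, then there are exactly two non-hyperelliptic components, distinguished by parity. Otherwise there is exactly one.
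\end{theorem}

\subsection{Degenerations}
Rescaling $\omega$ has trivial monodromy, so from now on differentials are considered up to scale. In a \emph{labeled} stratum the zeros and poles are numbered.

We use multi-scale differentials \cite{BCGGM}, but only those of the following simple kind. The underlying stable pointed curve has smooth components $X_0,\dots,X_L$, one on each level and listed from top to bottom, and each union $X_0\cup\dots\cup X_j$ is connected. Each component carries a differential, with the orders $\mu$ at the marked points. At a node $e$ the orders are $k_e-1$ on the upper branch and $-k_e-1$ on the lower branch, for some $k_e\ge1$, and there are no other zeros or poles. At each node one chooses one of the $k_e$ \emph{prong-matchings} between the horizontal directions on the two branches. These data are taken up to rescaling the levels, which also rotates the prong-matchings.

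In general a global residue condition is imposed. In all our examples either $X_0$ contains a marked pole, in which case the condition is vacuous, or there are no marked poles, in which case it follows from the residue theorem on each $X_j$.

\begin{theorem}[Bainbridge--Chen--Gendron--Grushevsky--M\"oller \cite{BCGGM}]\label{thm:multiscale}
The labeled stratum is the complement of a normal crossing divisor in a compact complex orbifold whose points are the multi-scale differentials, and which maps to $\overline{\mathcal M}_{g,n}$. A point as above lies on $L$ local branches of the divisor. Leaving the $j$th branch merges the levels of $X_{j-1}$ and $X_j$ by smoothing the nodes between them. The framing of a nearby smooth differential is obtained by gluing the framings of the $X_j$ along the prong-matchings.

When $L=1$, the points with given combinatorial data form an orbifold cover of the product of the labeled strata of $X_0$ and $X_1$, with fiber
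\begin{equation}\label{eq:fiber}
\Bigl(\prod\nolimits_e\Z/k_e\Bigr)\Big/\pair{(1,\dots,1)}.
\end{equation}
Near such a point the node $e$ has equation $uv=t^{\ell/k_e}$, where $\ell=\lcm(k_e)$ and $t=0$ is a local equation of the divisor.
\end{theorem}

We give a node and its vanishing cycle the same name. The normal crossing structure has the following consequences.
\begin{enumerate}
\item[(D1)] Each boundary point lies in the closure of exactly one component of the labeled stratum.
\item[(D2)] A small loop about a two-level divisor has monodromy $\prod_eT_e^{\ell/k_e}$.
\item[(D3)] A path in the boundary can be pushed to a nearby path in the stratum, which carries along the vanishing cycle of every node that persists. A loop of two-level differentials can be pushed to a loop. Its monodromy fixes the vanishing cycles, and on each component, regarded as a punctured surface, it induces the monodromy of the original loop. This determines it up to twists about the vanishing cycles.
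\end{enumerate}
If at most one $k_e$ exceeds $1$, then \eqref{eq:fiber} is trivial, and (D3) applies to any loops in the strata of $X_0$ and $X_1$.

We first deal with the permutations of the zeros and poles.

\begin{lemma}\label{lem:labels}
Let $g\ge3$ and let $\comp$ be a non-hyperelliptic component of $\OM_g(\mu)$. Then the monodromy realizes every order-preserving permutation of $Z$. Equivalently, the preimage of $\comp$ in the labeled stratum is connected.
\end{lemma}

\begin{proof}
Suppose that $m$ occurs exactly $r\ge2$ times in $\mu$. Replace these entries by the single entry $rm$ to obtain $\mu'$. Take a non-hyperelliptic differential of type $\mu'$. At the merged point attach a sphere with $r$ marked points of order $m$, on the lower level if $m>0$ and on the upper level if $m<0$.

The nearby smooth differentials are not hyperelliptic, since hyperellipticity is a closed condition. If $\mu$ has even type then so does $\mu'$. In that case additivity of the Arf invariant shows that the two parities differ by a constant depending only on the sphere. By Theorem \ref{thm:components} we may therefore arrange that this boundary point lies in the closure of $\comp$. Moving the $r$ points on the sphere realizes every permutation of them and fixes the other points of $Z$.
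\end{proof}

\subsection{A boundary point for each component}
Fix $g\ge3$ and a nonempty stratum $\OM_g(\mu)$.

\begin{construction}\label{con:corner}
Choose $I_0\subset\{1,\dots,n\}$ as follows. If there are no poles, $I_0$ is empty. If some pole is not simple, $I_0$ consists of one such pole. Otherwise $I_0$ consists of two simple poles. Let $I_1$ be the complement, let $\mu_0,\mu_1$ be the corresponding parts of $\mu$, and put $N=\sum_{i\in I_1}m_i$. Then $N=4$ for holomorphic strata of genus three, and $N\ge6$ in all other cases. Set
\[
(k',k'')=\begin{cases}(2,N-4)&\text{if $\OM_g(\mu)$ has two non-hyperelliptic components,}\\(1,N-3)&\text{otherwise.}\end{cases}
\]
In the first case $N$ is even and at least $6$. Let $\xi$ be a three-level differential with four nodes $b,b',b'',d$ and the following orders.
\[
\begin{array}{c|c|c|cccc}
 &\text{genus}&\text{marked points}&b&b'&b''&d\\\hline
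X_0&g-2&\mu_0&0&k'-1&k''-1&\\
X_1&0&&&-k'-1&-k''-1&N-2\\
X_2&0&\mu_1&-2&&&-N
\end{array}
\]
Each row has the correct sum, and the three strata are nonempty.
\end{construction}

The point $\xi$ lies on two divisors. On $D_1$ the node $d$ is smoothed, so the top level has genus $g-2$ and the nodes are $b,b',b''$. On $D_2$ the nodes $b',b''$ are smoothed, so the top level has genus $g-1$ and the nodes are $b,d$. On both divisors the bottom level is a sphere, whose special points may be placed arbitrarily.

\begin{lemma}\label{lem:lift}
If $k'=2$, then the prong-matchings of $\xi$ can be chosen to give either parity. In all cases, for both $D_1$ and $D_2$, every loop in the product of the strata of the two levels lifts to a loop in the divisor.
\end{lemma}

\begin{proof}
The fiber \eqref{eq:fiber} is trivial, except for $D_1$ when $k'=2$. In that case it has two elements, which are exchanged by changing the prong-matching at $b'$. This change adds $\pm\pair{x,b'}$ to the winding number of each curve $x$ in the glued framing. So it replaces $q$ by $q+\pair{\cdot,b'}$, and changes the Arf invariant by $q(b')=\phi(b')+1\equiv1$. The same computation applies at $\xi$, which proves the first claim. The two points of the fiber lie in the closures of components of different parity, so by (D1) no path in the boundary joins them.
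\end{proof}

\subsection{Realizing the framed mapping class group}
Let $\comp_\xi$ be the component of the labeled stratum whose closure contains $\xi$. Take a basepoint near $\xi$ and remove small disks about its zeros and poles. This gives a framed surface $(\Sigma,\phi)$ containing the curves $b,b',b'',d$. Let $\Gamma\le\widetilde G$ be the preimage in $\Mod(\Sigma)$ of the monodromy group of $\comp_\xi$. Applying (D2) to $D_2$ gives
\begin{equation}\label{eq:meridian}
T_b^{N-1}T_d\in\Gamma .
\end{equation}

\begin{proposition}\label{prop:relative}
The group $\Gamma$ contains $\Mod(\Sigma)[\phi]$.
\end{proposition}

\begin{proof}
Let $U\subset S\subset\Sigma$ be the subsurfaces corresponding to $X_0$ and to $X_0\cup X_1$, and let $P$ be the planar complement of $U$. The curve $b$ is a unit curve, with $b^+$ on the side of $U$. Write $\bar U\subset\bar S\subset\Sigma_b$ for the capped subsurfaces. We verify the criterion of Theorem \ref{thm:criterion}.

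\para{Step 1: the push subgroup}
On the top level of a point of $D_2$, the node $b$ is a regular point of the differential. Move it along any $\gamma\in\pi_1(\bar S)$, keeping everything else fixed. By (D3), $\Gamma$ contains $\Push_b(\gamma)T_b^iT_d^j$ for some $i$ and $j$. By \eqref{eq:meridian} we may take $j=0$. Then $i=0$, because $\Gamma$ preserves the winding numbers of curves. Thus $\pi_1(\bar S)\le\pi_b(\Gamma)$. In particular $\pi_b(\Gamma)$ contains $\pi_1(\bar U)$, and it contains a loop that meets $P$ in a single embedded arc from $b'$ to $b''$.

Next move the special points on the bottom sphere of $D_1$. By Lemma \ref{lem:lift} and (D3), every pure mapping class of this sphere is induced by an element of $\Gamma$ supported in $P$. These elements fix $b$. They act transitively on the embedded arcs in $P$ from $b'$ to $b''$, up to isotopy with free endpoints. By \eqref{eq:natural}, for each such arc $\alpha$ the group $\pi_b(\Gamma)$ contains a loop that meets $P$ exactly in $\alpha$.

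View $P$ as an annulus with holes, and choose disjoint arcs of this kind so that each complementary region contains exactly one hole. Then $\Sigma_b$ deformation retracts onto the union of $\bar U$ and these arcs. Hence $\Pi(b)\le\Gamma$.

\para{Step 2: an admissible twist dual to $b$}
Start at a point of $D_2$ near $\xi$, and let $Y$ be its top differential. Move within $D_2$ until the bottom sphere has the nodes $d$ and $b$ at $0$ and $\infty$, and its marked points at $e^{2\pi\epsilon_i}$ for $i\in I_1$. Here the $\epsilon_i$ are distinct real numbers with $\sum_{I_1}m_i\epsilon_i=0$.

Now let the point $b\in Y$ tend to the zero $d\in Y$. The limit is a three-level differential $\xi'$. Its top level is $Y$, joined by a new node $c$ to a sphere with orders $-N,0,N-2$ at $c,b,d$, and its bottom level is unchanged. The nodes $c$ and $d$ are rotated independently by rescaling the levels, and $k_b=1$. So all prong-matchings are equivalent, and $\xi'$ is determined by its stable curve and its orders.

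We approach $\xi'$ from another direction. For small $s>0$ and $\operatorname{Im}\tau=s$, put
\[
C_\tau=\C/(\Z+\tau\Z),\qquad z_i=\tfrac1N+s\epsilon_i\quad(i\in I_1).
\]
Since $\sum m_iz_i=1$, Abel's theorem gives a differential $f(z)\,dz$ on $C_\tau$ with divisor $\sum m_i(z_i)-N(0)$. Attach $Y$ at $0$ by the node $c$ to get a two-level differential $\xi_\tau$.

Take $\tau=s\sqrt{-1}$. Integrate $z\,d\log f$ around the fundamental rectangle $[x-1,x]\times[-s/2,s/2]$. The real part of the resulting identity shows that the winding number of the vertical curve $\operatorname{Re}z=x$ is, up to sign, the sum of the zeros minus the sum of the poles in the rectangle. So it is $\pm1$ for $x=1/2$, and $\pm(N-1)$ for $x=1/(2N)$.

As $s\to0$ these two vertical curves are pinched. The coordinate $e^{2\pi(z-1/N)/s}$ shows that the stable curve of $\xi_\tau$ tends to that of $\xi'$. The two winding numbers, together with the degree of a differential on the middle sphere, force the orders at the nodes of any limit point to be those of $\xi'$. By compactness, $\xi_\tau\to\xi'$.

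Pushing this path off the boundary, we reach a surface near $\xi_\tau$ on which $b$ has become the curve $\operatorname{Re}z=1/2$. Now let $\tau$ run from $s\sqrt{-1}$ to $s\sqrt{-1}+1$, keeping the $z_i$ fixed. This is a loop. Since all the special points are real, its monodromy on $C_\tau$ is $T_a^{\pm1}$, where $a$ is the horizontal curve $\operatorname{Im}z=s/2$. By (D3), $\Gamma$ contains $T_a^{\pm1}T_c^j$ for some $j$, and by (D2) it contains $T_c$. Hence $T_a\in\Gamma$. The curve $a$ is dual to $b$, and it is admissible because $T_a$ preserves $\phi(b)$.
\end{proof}

It remains to compute the image of $\Gamma$ in $R_0$.

\begin{proposition}\label{prop:rotation}
The group $\lambda(\Gamma)$ contains every class $\sum_{i\in I_1}r_i[\Delta_i]$ for which $\sum_{i\in I_1}m_ir_i$ is even.
\end{proposition}

\begin{proof}
Let $c$ be a curve in the planar subsurface corresponding to $X_2$. By (D3) applied to $D_2$, and by \eqref{eq:meridian}, $\Gamma$ contains $T_cT_b^k$ for some $k$. Its image under $\lambda$ is $\phi(c)[c]\pm k[b]$. This class lies in $R$, so the multiples of $[b]$ in it cancel.

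For distinct $i,j\in I_1$, take $c$ to enclose $\Delta_i$ and $b^-$, or $\Delta_i$ and $\Delta_j$. Using also $T_{\Delta_i}\in\Gamma$, we find that $\lambda(\Gamma)$ contains
\[
(1-m_i)[\Delta_i],\qquad(1+m_i+m_j)\bigl([\Delta_i]+[\Delta_j]\bigr),\qquad(1+m_i)[\Delta_i].
\]
So it contains $2[\Delta_i]$ for every $i\in I_1$, the class $[\Delta_i]$ when $m_i$ is even, and $[\Delta_i]+[\Delta_j]$ when $m_i$ and $m_j$ are odd. These generate the required group.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:monodromy}]
We first check that $\comp_\xi$ is not hyperelliptic. If it were, the image of $\Gamma$ in $\Mod_g$ would commute with a hyperelliptic involution. By Proposition \ref{prop:relative}, this image contains the twist about the boundary of every torus. The involution would then preserve every torus, and hence every nonseparating curve. It would thus be central, but $\Mod_g$ has trivial center for $g\ge3$ \cite[Theorem 3.10]{FM}.

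By Theorem \ref{thm:components} and Lemma \ref{lem:lift}, we may therefore choose $\xi$ so that $\comp_\xi$ covers $\comp$. By Lemma \ref{lem:labels}, it suffices to identify the pure part of the monodromy group, that is, to identify $\Gamma\le\widetilde G$. By Proposition \ref{prop:relative}, $\Gamma$ is determined by $\lambda(\Gamma)$.

If $|I_0|\le1$, the classes $[\Delta_i]$ with $i\in I_1$ span $R$. Proposition \ref{prop:rotation} and Lemma \ref{lem:parity} then give $\lambda(\Gamma)=R_0=\lambda(\widetilde G)$, so $\Gamma=\widetilde G$.

Otherwise all poles are simple, and we may take $I_0=\{1,2\}$. Proposition \ref{prop:rotation} says that $\lambda(\Gamma)$ contains
\[
R_{12}=\Bigl\{\,\sum r_i[\Delta_i]\in R_0\ :\ r_1=r_2\Bigr\}.
\]
Suppose that there is a third pole, with label $3$. By Theorem \ref{thm:components} and Lemma \ref{lem:labels}, the labeled stratum has only one non-hyperelliptic component. The subgroup $\lambda(\Gamma)\le R$ does not depend on the basepoint or the marking. Repeating the construction with $I_0=\{2,3\}$ therefore shows that $\lambda(\Gamma)$ contains $[\Delta_2]+[\Delta_3]$. This class and $R_{12}$ generate $R_0$, so again $\Gamma=\widetilde G$. This proves (I).

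Finally, suppose that $\mu$ is exceptional. If $f\in\widetilde G$ has $\lambda(f)=\sum r_i[\Delta_i]$, and $\alpha$ joins the two poles, then $\theta(f(\alpha))-\theta(\alpha)=\pm(r_1-r_2)$. By Lemma \ref{lem:parity}, the stabilizer of $\theta$ in $\widetilde G$ is $\lambda^{-1}(R_{12})$. It contains $\Gamma$, and so it equals $\Gamma$. If $c\cup\Delta_1$ bounds a subsurface homeomorphic to $\Sigma_{1,2}$, then $\lambda(T_c)=\pm2[\Delta_1]$. The powers of $T_c\in\widetilde G$ thus lie in distinct cosets of $\Gamma$. This proves (II).
\end{proof}

\begin{remark}\label{rem:genusone}
Theorem \ref{main:monodromy} fails in genus one. For $m\ge3$, consider the component of $\OM_1(m,-m)$ on which the zero and the pole differ by a point of exact order $m$. Up to scale, it is the modular curve for $\Gamma_1(m)$. Its monodromy group therefore injects into $\mathrm{SL}_2(\Z)$. So it contains no nontrivial separating twist, although every separating twist preserves $\bar\phi$.
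\end{remark}

\section{Further corollaries}\label{sec:corollaries}

\begin{proof}[Proof of Corollary \ref{cor:components}]
The isotopy class of the framing is constant along paths. Conversely, when $\mu$ is not exceptional, the framing determines the parity whenever that is defined. By Theorem \ref{thm:components}, two marked differentials with isotopic framings lie over the same component. After moving one of them along a path, we may assume that they differ only in their markings. The markings then differ by an element of $\Mod_g^n[\bar\phi]$, which is the monodromy of a loop by Theorem \ref{main:monodromy}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cylinders}]
We argue as in \cite{CS23}. The core curve of a cylinder has winding number zero, which proves necessity. By \cite{Mas}, $(X,\omega)$ contains a cylinder. Its core curve has nonzero period, so it is nonseparating and hence admissible. By Proposition \ref{prop:fingen} and Lemma \ref{lem:exist}(4), some element of $\T_\phi$ carries any given admissible curve to this core curve. By Theorem \ref{main:monodromy}, that element is realized by a loop in $\comp$.
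\end{proof}

\end{document}
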